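\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\epsilon}
\newcommand{\hh}{\mathrm h}
\newcommand{\htop}{\mathrm h_{\mathrm{top}}}
\newcommand{\hvol}{\mathrm h_{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Barcode and Metric Entropy without Yomdin's Theorem]
{Barcode Entropy and Metric Entropy\\ without Yomdin's Theorem}
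\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of \c Cineli, Ginzburg and
  G\"urel that relative barcode entropy is at most the metric entropy
  of some pseudo-chord measure. Apart from the stability of barcodes,
  the proof uses only textbook material. Yomdin's theorem, with the
  semi-algebraic geometry behind it, and Newhouse's semi-continuity
  theorem are both replaced by a one-page estimate for the size of a
  diagonal matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main
theorem of \cite{CGG:Metric}, which compares barcode entropy with the
metric entropy of a measure built from chords.

Given a Hamiltonian diffeomorphism $\varphi$ and two Lagrangian
submanifolds $L_0$ and $L$, the relative barcode entropy measures how
fast the number of long bars in the Floer barcode of
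$(\varphi^k(L_0),L)$ grows with $k$. \c Cineli, Ginzburg and G\"urel
defined it in \cite{CGG:Entropy} and bounded it by the topological
entropy; see \cite{CGGM} for a survey. In \cite{CGG:Metric} they
sharpened the bound to the entropy of an invariant measure which is a
limit of orbit segments running from $L_0$ to a small neighborhood of
$L$.

Their proof goes through volume. A Crofton inequality converts bars
into volume growth, the local theorem of Yomdin, \cite[Thm.\ 1.8]{Yo},
converts volume into separated orbits, and these give invariant
measures. A limit of the measures is then taken by means of Newhouse's
theorem on the upper semi-continuity of entropy, \cite{Ne}. The depth
lies in the theorems of Yomdin and Newhouse, which rest on smooth
parametrizations of semi-algebraic sets; see \cite{BN,Bu,Gr}.

We use neither these theorems nor volume growth, and count chords
directly. The idea can be seen in dimension one. If $Y$ is a set of
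simple zeros of a composition $F=f_m\circ\dots\circ f_1$, then the
matrix of divided differences
\[
  \frac{F(x)-F(y)}{x-y}=\prod_{i=1}^m\frac{f_i(x_i)-f_i(y_i)}{x_i-y_i},
  \qquad x,y\in Y,
\]
where $x_i$ and $y_i$ are the successive images of $x$ and $y$, is
diagonal and invertible. If the orbits of the points of $Y$ stay close
together, every factor on the right is a smooth and nearly constant
kernel. The product is then very close to a matrix of small rank. So,
unless the diagonal entries are tiny, $Y$ is small. Determinants make
this work in every dimension (Lemma \ref{lem:rank}), and the stability
of barcodes lets us move $L$ so that the diagonal entries are not tiny.
The sources of the ingredients are listed in Remark \ref{rmk:credit}.

\section{Main results}

\subsection{Barcode entropy}
\label{sec:barcode}

We work in the setting of \cite{CGG:Entropy,CGG:Metric}. Thus $M$ is a
symplectic manifold, closed or tame at infinity, and $L_0$ and $L$ are
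closed, monotone, Hamiltonian isotopic Lagrangian submanifolds whose
filtered Floer homology is defined. Let $\varphi$ be a compactly
supported Hamiltonian $C^\infty$-diffeomorphism and
$L_k=\varphi^k(L_0)$. Writing $\fb_\eps(L_k,L)$ for the number of bars
longer than $\eps$ in the Floer barcode of the pair, one sets
\[
  \hbar(\varphi;L_0,L)=\lim_{\eps\to0+}\limsup_{k\to\infty}
  \frac{\log^+\fb_\eps(L_k,L)}{k}.
\]
All logarithms are natural.

We need one property of $\fb_\eps$. It expresses the stability of
barcodes in the Hofer distance $d_H$, \cite{UZ}, together with the fact
that a Floer complex has no more bars than generators; see
\cite[Rmk.\ 2.2]{CGG:Entropy}. \emph{If $L'$ is Hamiltonian isotopic to
  $L$ and transverse to $L_k$, then}
\begin{equation}
  \label{eq:stability}
  |L_k\cap L'|\geq\fb_\eps(L_k,L)
  \quad\text{\emph{whenever}}\quad d_H(L,L')<\eps/2.
\end{equation}
Here $L$ itself need not be transverse to $L_k$.

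\subsection{Lagrangian pseudo-chord measures}

The following notions come from \cite{CGG:Metric}. For an open set
$U\supset L$, a \emph{$U$-approximate $k$-chord} is an orbit segment
$x,\varphi(x),\dots,\varphi^k(x)$ that starts on $L_0$ and ends in
$U$. A non-empty finite collection $\Gamma$ of orbit segments with the
same $k$, labeled by their initial points, has the empirical measure
\[
  \delta_\Gamma=\frac{1}{|\Gamma|}\sum_{x\in\Gamma}\frac{1}{k+1}
  \sum_{i=0}^k\delta_{\varphi^i(x)}.
\]
A \emph{$U$-approximate chord measure} is a weak$^*$ limit of measures
$\delta_{\Gamma_j}$, where $\Gamma_j$ consists of $U$-approximate
$k_j$-chords and $k_j\to\infty$. Such a limit is $\varphi$-invariant. A
\emph{pseudo-chord measure} is a limit of $U_j$-approximate chord
measures for nested neighborhoods $U_j$ with intersection $L$. Lastly,
$L$ is \emph{accessible} from $L_0$ if each neighborhood of $L$ meets
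infinitely many $L_k$.

\begin{Theorem}[{\cite[Thm.\ 2.3 and Cor.\ 2.4]{CGG:Metric}}]
  \label{thm:main}
  Suppose that $L$ is accessible from $L_0$. Then
  \[
    \hbar(\varphi;L_0,L)\leq\hh_\mu(\varphi)
  \]
  for some $\mu$ which is a $U$-approximate chord measure for every open
  $U\supset L$ and, in particular, a pseudo-chord measure.
\end{Theorem}

Since $\hh_\mu\leq\htop$, our proof also removes Yomdin's theorem from
the inequality $\hbar(\varphi;L_0,L)\leq\htop(\varphi)$ of
\cite{CGG:Entropy}.

\begin{Remark}[Earlier work]
  \label{rmk:credit}
  The proof has three steps. The family of perturbations of $L$ in Step
  1 is the Lagrangian tomograph of \cite{CGG:Entropy}, although we
  select one member of it instead of integrating over it. Step 3 is
  Misiurewicz's argument for the variational principle, \cite{Mi}, which
  \cite{CGG:Metric} uses as well. What appears to be new is Step 2. Its
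  tools are classical: the kernel $\Delta$ is a smooth version of the
  Bezoutian (see \cite{BCRS}), bounding a set by the rank of a diagonal
  matrix is a standard device in combinatorics, \cite{BF},
  $\ell^\theta$-summable expansions of smooth kernels go back to
  Grothendieck, \cite{Gk}, and the tail bound in \eqref{eq:tail} is
  usually attributed to Stechkin.

  Among recent results, \cite[Thm.\ 3.1]{Per} also counts zeros with a
  lower bound on the Jacobian, but it does so in a chart where the whole
  map has a bounded derivative of high order. Luo and Yang, \cite{LY},
  and Tang and Li, \cite{TL}, estimate local entropy in finite
  smoothness through the singular values of the linearized orbit
  equation; the use of higher derivatives in \cite{TL} relies on the
  Yomdin--Gromov lemma.
\end{Remark}

\subsection{Reeb flows}

Let now $\varphi=\{\varphi^t\}$ be the Reeb flow on the boundary $M$ of
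a Liouville domain, and let $L_0$ and $L$ be closed Legendrian
submanifolds with exact Lagrangian fillings. Then
$\hbar(\varphi;L_0,L)$ is defined through wrapped Floer homology,
\cite{Fe}. Chord measures and accessibility are defined as above, with
real times $T$ in place of $k$ and averages over $[0,T]$ in place of
sums, and $\hh_\mu(\varphi)=\hh_\mu(\varphi^1)$.

\begin{Theorem}[{\cite[Thm.\ 2.7]{CGG:Metric}}]
  \label{thm:Reeb}
  Theorem \ref{thm:main} holds in this setting too.
\end{Theorem}

For this companion result we keep the Floer-theoretic input of
\cite{CGG:Metric}, inequality \eqref{eq:Fe} below, and replace only the
theorems of Yomdin and Newhouse; see Section \ref{sec:vol}.

\section{Proofs and refinements}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

All orbits starting on $L_0$ lie in the compact invariant set
$K=L_0\cup\supp\varphi$. By accessibility, there are arbitrarily long
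chords whose endpoints tend to $L$. When $\hbar(\varphi;L_0,L)=0$, any
limit point of their empirical measures proves the theorem. Assume from
now on that $\hbar(\varphi;L_0,L)>0$.

Embed $M$ properly in some $\R^d$, and choose a compactly supported
smooth map $f\colon\R^d\to\R^d$ equal to $\varphi$ on $K$. Let
$n=\dim L_0$ and $I=[0,1]^n$. A \emph{patch} is a compactly supported
smooth map $\sigma\colon\R^n\to\R^d$ which embeds a neighborhood of $I$
into $L_0$. Fix finitely many patches such that the sets $\sigma(I)$
cover $L_0$. We call a family of smooth maps between Euclidean spaces of
dimension at most $d$ \emph{bounded} if, for each $r\geq1$, the
derivatives of order $r$ of its members are uniformly bounded.

\medskip\noindent\emph{Step 1: From bars to non-degenerate chords.}
Identify a neighborhood of $L$ with a neighborhood of a closed disk
bundle $W\subset T^*L$. Let $(g_1,\dots,g_a)$ be an embedding of $L$ in
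$\R^a$. For small $s\in\R^a$, let $L^s\subset W$ be the graph of
$\sum s_i\,dg_i$. It is the image of $L$ under the time-one map of a
cut-off of the Hamiltonian $\pm\sum s_ig_i$, and so $d_H(L,L^s)=O(|s|)$.

Cover $L$ by finitely many compact sets $V$, near each of which some $n$
of the functions, say $q=(g_i)_{i\in J}$, are coordinates. Let $W_V$ be
the part of $W$ over $V$. In the canonical coordinates $(q,p)$ near
$W_V$, the submanifold $L^s$ is the zero set of
\[
  G_s=p-\sum_{i\notin J}s_i\,\frac{\partial g_i}{\partial q}-s_J,
  \qquad\text{where } s_J=(s_i)_{i\in J}\in\R^n.
\]
Extend $p$ and $\partial g_i/\partial q$, $i\notin J$, from a
neighborhood of $W_V$ in $M$ to compactly supported smooth maps
$\R^d\to\R^n$. Then the maps $G_s\colon\R^d\to\R^n$ with $s\in[0,1]^a$
form a bounded family. For each of the finitely many pairs $(\sigma,V)$,
put
\[
  F_{k,s}=G_s\circ f^k\circ\sigma\colon\R^n\to\R^n .
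\]

Say that $s$ is \emph{$k$-bad} if, for some pair, $F_{k,s}$ has a zero
in $I$ at which $|\det DF_{k,s}|\leq e^{-k}$. This is a closed
condition. With the pair and the coordinates $s_i$, $i\notin J$, fixed,
we have $F_{k,s}=\Phi-s_J$ for a map $\Phi$ independent of $s_J$. The
bad values of $s_J$ form the image under $\Phi$ of
$\{x\in I\mid|\det D\Phi(x)|\leq e^{-k}\}$, which has measure at most
$e^{-k}$ by the change of variables inequality. By Fubini's theorem, the
$k$-bad part of $[0,1]^a$ has measure $O(e^{-k})$. Therefore, for every
large $k$, the cube $[0,1/k]^a$ contains a point $s(k)$ which is not
$k$-bad.

In particular, $L^{s(k)}$ is transverse to $L_k$. Since $s(k)\to0$,
inequality \eqref{eq:stability} gives
$|L_k\cap L^{s(k)}|\geq\fb_\eps(L_k,L)$ for each $\eps>0$ and all large
$k$. As there are finitely many pairs $(\sigma,V)$, we can fix one for
which the finite sets
\[
  X_k=\big\{x\in I\mid\varphi^k(\sigma(x))\in L^{s(k)}\cap W_V\big\}
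\]
satisfy
\begin{equation}
  \label{eq:many}
  \limsup_{k\to\infty}\frac{\log^+|X_k|}{k}\geq\hbar(\varphi;L_0,L).
\end{equation}
By construction,
\begin{equation}
  \label{eq:nondeg}
  F_{k,s(k)}=0\quad\text{and}\quad|\det DF_{k,s(k)}|\geq e^{-k}
  \quad\text{on }X_k .
\end{equation}

\medskip\noindent\emph{Step 2: Non-degenerate chords do not cluster.}
The rest of the proof involves no symplectic geometry.

\begin{Lemma}
  \label{lem:rank}
  For every bounded family $\CF$ and every $\gamma>0$ there is $\eta>0$
  with the following property. Let $m\geq1$, let
  $F=f_m\circ\dots\circ f_1\colon\R^n\to\R^n$ with all $f_i\in\CF$, and
  let $Y\subset\R^n$ be a finite set on which $F$ is constant and
  $|\det DF|\geq e^{-m}$. If the sets $Y_1=Y$, $Y_2=f_1(Y_1)$, \dots,
  $Y_m=f_{m-1}(Y_{m-1})$ have diameter at most $\eta$, then
  $|Y|\leq e^{\gamma m}$.
\end{Lemma}

\begin{proof}
  We may assume that $N=|Y|\geq1$. Let $\R^{d_i}$ be the domain of
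  $f_i$, and write $x_i\in Y_i$ for the successive images of $x\in Y$.

  \smallskip\emph{A diagonal matrix.} The matrices
  \[
    Q_i(u,v)=\int_0^1Df_i\big(v+\tau(u-v)\big)\,d\tau
  \]
  satisfy $f_i(u)-f_i(v)=Q_i(u,v)(u-v)$. For $x,y\in Y$, set
  \[
    \Delta(x,y)=\det\big(Q_m(x_m,y_m)\cdots Q_1(x_1,y_1)\big).
  \]
  The $n\times n$ matrix in parentheses sends $x-y$ to $F(x)-F(y)=0$,
  and it equals $DF(x)$ when $x=y$. Hence
  \begin{equation}
    \label{eq:diag}
    \Delta(x,y)=0\ \text{ for }x\neq y,\qquad|\Delta(x,x)|\geq e^{-m}.
  \end{equation}
  Let $A_i=\bigwedge^nQ_i$ be the matrix of $n\times n$ minors of
  $Q_i$. Then $A_1$ is a column, $A_m$ is a row and, by the
  Cauchy--Binet formula,
  \begin{equation}
    \label{eq:product}
    \Delta(x,y)=A_m(x_m,y_m)\cdots A_1(x_1,y_1).
  \end{equation}
  The functions $A_i$ and their derivatives of each order are bounded by
  constants depending only on $\CF$. Let $B\geq1$ be such a bound for
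  the operator norm of $A_i$, and define $\theta\in(0,1/2)$ by
  \begin{equation}
    \label{eq:theta}
    1/\theta-2=\gamma^{-1}\log(2eB).
  \end{equation}

  \smallskip\emph{Separation of variables.} Fix an integer $r>d/\theta$,
  points $z_i\in Y_i$, and in each dimension $d_i$ a smooth cut-off
  $\chi$ which equals $1$ on the unit ball and is supported in
  $(-\pi,\pi)^{d_i}$. For $\eta\leq1$, the function
  \[
    t\mapsto\chi(t)\big(A_i(z_i+\eta t,v)-A_i(z_i,v)\big)
  \]
  has $C^r$-norm $O(\eta)$, uniformly in $i$, $z_i$ and $v$. Its Fourier
  coefficient with index $\alpha\in\Z^{d_i}$ therefore has norm at most
  $C\eta(1+|\alpha|)^{-r}$, where $C>0$ depends only on $\CF$ and
  $r$. Evaluating the Fourier series at $t=(u-z_i)/\eta$ and adding back
  $A_i(z_i,v)$, we obtain
  \begin{equation}
    \label{eq:Fourier}
    A_i(u,v)=\sum_{\alpha\in\Z^{d_i}}\psi_{i,\alpha}(u)\,c_{i,\alpha}(v)
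    \qquad\text{for }u,v\in Y_i .
  \end{equation}
  Here the $\psi_{i,\alpha}(u)$ are complex numbers of modulus one, and
  the matrices $c_{i,\alpha}(v)$ have norm at most $\omega_\alpha$,
  where $\omega_0=B+C\eta$ and $\omega_\alpha=C\eta(1+|\alpha|)^{-r}$
  for $\alpha\neq0$. Since $r\theta>d$, the sum
  $\sum_{\alpha\in\Z^d}\omega_\alpha^\theta$ is finite and tends to
  $B^\theta$ as $\eta\to0$. We choose $\eta$ so that this sum is at most
  $(2B)^\theta$. The choice depends only on $\CF$ and $\gamma$.

  Substitute \eqref{eq:Fourier} into \eqref{eq:product} and multiply out
  the $m$ absolutely convergent series. The term indexed by
  $(\alpha_1,\dots,\alpha_m)$ is a function of $x$ of modulus one times
  a scalar function of $y$ bounded by
  $\omega_{\alpha_1}\cdots\omega_{\alpha_m}$. Listing these bounds in
  decreasing order as $w_1\geq w_2\geq\dots$, we get
  \[
    \Delta(x,y)=\sum_{j\geq1}\psi_j(x)c_j(y),\qquad
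    |\psi_j|=1,\quad|c_j|\leq w_j,\quad
    \sum_{j\geq1}w_j^\theta\leq(2B)^{\theta m}.
  \]
  In particular, $w_N\leq(2B)^mN^{-1/\theta}$.

  \smallskip\emph{Counting dimensions.} The $N-1$ linear equations
  $\sum_{y\in Y}c_j(y)\zeta(y)=0$, $j<N$, have a non-zero solution
  $\zeta\in\C^Y$. Scale it so that $|\zeta|\leq1$ and $\zeta(x)=1$ for
  some $x\in Y$. By \eqref{eq:diag},
  \begin{equation}
    \label{eq:tail}
    \begin{split}
      e^{-m}\leq\Big|\sum_{y\in Y}\Delta(x,y)\zeta(y)\Big|
      &\leq N\sum_{j\geq N}w_j\\
      &\leq Nw_N^{1-\theta}\sum_{j\geq1}w_j^\theta
      \leq(2B)^mN^{2-1/\theta}.
    \end{split}
  \end{equation}
  Thus $N^{1/\theta-2}\leq(2eB)^m$, which by \eqref{eq:theta} means that
  $N\leq e^{\gamma m}$.
\end{proof}

\medskip\noindent\emph{Step 3: From non-degenerate chords to metric
  entropy.} In the next statement, $\varphi$ can be any compactly
supported $C^\infty$-diffeomorphism and $L_0$ any closed submanifold.

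\begin{Proposition}
  \label{prop:entropy}
  Let $\sigma$ be a patch and $\CG$ a bounded family of maps
  $\R^d\to\R^n$. Suppose that for infinitely many $k$ we are given a
  non-empty finite set $X_k\subset I$ and a map
  $F_k=G\circ f^k\circ\sigma$, with $G\in\CG$ depending on $k$, such
  that $F_k$ is constant on $X_k$ and $|\det DF_k|\geq e^{-k}$
  there. Let $\Gamma_k$ consist of the segments $x,\dots,\varphi^k(x)$
  with $x\in\sigma(X_k)$. Then a subsequence of $\delta_{\Gamma_k}$
  converges to an invariant measure $\mu$ with
  \[
    \hh_\mu(\varphi)\geq h:=\limsup_{k\to\infty}\frac{\log|X_k|}{k}.
  \]
\end{Proposition}

\begin{proof}
  Pass to a subsequence along which $k^{-1}\log|X_k|\to h$ and
  $\delta_{\Gamma_k}$ converges to a measure $\mu$ on $K$. Let $\nu_k$
  be the uniform probability measure on $\sigma(X_k)$, so that
  $\delta_{\Gamma_k}=\frac1{k+1}\sum_{i=0}^k\varphi^i_*\nu_k$ and $\mu$
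  is invariant.

  Fix $\gamma>0$, and let $\eta$ be given by Lemma \ref{lem:rank} for
  $\CF=\CG\cup\{f,\sigma\}$. Divide $I$ into finitely many pieces of
  diameter at most $\eta$, say $P$ of them. Choose a finite Borel
  partition $\xi$ of $K$ into sets of diameter at most $\eta$ whose
  boundaries in $K$ are $\mu$-null; see \cite[Sec.\ 4.5]{KH}. Write
  $\xi^\ell=\bigvee_{0\leq i<\ell}\varphi^{-i}\xi$, and let $H_\nu$
  denote the Shannon entropy of a partition with respect to $\nu$.

  The lemma, with $m=k+2$, applies to the set of those points of $X_k$
  which lie in a given piece of $I$ and are sent by $\sigma$ to a given
  atom of $\xi^{k+1}$. So each atom contains at most $Pe^{\gamma(k+2)}$
  points of $\sigma(X_k)$, and
  \begin{equation}
    \label{eq:lower}
    H_{\nu_k}(\xi^{k+1})\geq\log|X_k|-\gamma(k+2)-\log P .
  \end{equation}

  Fix $\ell\geq1$. For each $0\leq j<\ell$, the join of $\xi^j$ and the
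  partitions $\varphi^{-i}\xi^\ell$ with $0\leq i\leq k$ and
  $i\equiv j\pmod\ell$ refines $\xi^{k+1}$. Use the subadditivity of
  $H$, sum over $j$, and then use the concavity of $H$ in the measure:
  \begin{align*}
    \ell\,H_{\nu_k}(\xi^{k+1})
    &\leq\ell^2\log|\xi|+\sum_{i=0}^kH_{\varphi^i_*\nu_k}(\xi^\ell)\\
    &\leq\ell^2\log|\xi|+(k+1)\,H_{\delta_{\Gamma_k}}(\xi^\ell).
  \end{align*}
  The atoms of $\xi^\ell$ have $\mu$-null boundaries, so
  $H_{\delta_{\Gamma_k}}(\xi^\ell)\to H_\mu(\xi^\ell)$. Dividing by
  $\ell(k+1)$, letting $k\to\infty$ and using \eqref{eq:lower}, we find
  that $h-\gamma\leq H_\mu(\xi^\ell)/\ell$. As $\ell\to\infty$, this
  gives $h-\gamma\leq\hh_\mu(\varphi)$. The measure $\mu$ does not
  depend on $\gamma$, and the proposition follows.
\end{proof}

By \eqref{eq:nondeg}, the proposition applies to the non-empty sets
$X_k$ from Step 1. By \eqref{eq:many}, the resulting measure satisfies
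$\hh_\mu(\varphi)\geq\hbar(\varphi;L_0,L)$. The segments in $\Gamma_k$
start on $L_0$ and end on $L^{s(k)}$, which lies in any given open set
$U\supset L$ once $k$ is large. Hence $\mu$ is a $U$-approximate chord
measure for every $U$, and Theorem \ref{thm:main} is proved. \qed

\subsection{Volume growth and the proof of Theorem \ref{thm:Reeb}}
\label{sec:vol}

The paper \cite{CGG:Metric} also bounds the volume growth rate
\[
  \hvol(\varphi;L_0,U)=\limsup_{T\to\infty}
  \frac{\log^+\vol\big(\varphi^T(L_0)\cap U\big)}{T}
\]
by the entropy of a chord measure. Here and below, times are integers
for a map and real numbers for a flow. This refinement is another
consequence of Proposition \ref{prop:entropy}.

\begin{Proposition}
  \label{prop:vol}
  Let $\varphi$ be a compactly supported $C^\infty$-diffeomorphism or a
  $C^\infty$-flow on a closed manifold, and let $L_0$ be a closed
  submanifold. Suppose that open sets $U_j$ and times $T_j\to\infty$
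  satisfy
  \[
    h:=\limsup_{j\to\infty}\frac{\log^+v_j}{T_j}>0,
    \qquad\text{where }v_j=\vol\big(\varphi^{T_j}(L_0)\cap U_j\big).
  \]
  Then, along a subsequence, there are collections $\Gamma_j$ of
  $U_j$-approximate $T_j$-chords such that $\delta_{\Gamma_j}\to\mu$ and
  $\hh_\mu(\varphi)\geq h$.
\end{Proposition}

\begin{proof}
  We keep the notation of Section \ref{sec:proof} and use the metric
  induced from $\R^d$. In the case of a flow, we take $K=M$, extend
  $\varphi^t$ to a compactly supported flow on $\R^d$ and set
  $f=\varphi^1$. We may assume that $T_j^{-1}\log v_j\to h$ and that the
  integers $k_j=\lfloor T_j\rfloor$ are distinct.

  The $n$-dimensional volume element in $\R^d$ is at most the sum of its
  projections to the coordinate $n$-planes. So, after passing to a
  subsequence, there are a patch $\sigma$, a coordinate projection
  $\pi\colon\R^d\to\R^n$ and $c>0$ such that the maps
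  $F_j=\pi\circ\varphi^{T_j}\circ\sigma$ satisfy
  \[
    \int_{E_j}|\det DF_j|\geq cv_j-1,
  \]
  where $E_j$ is the set of $x\in I$ with
  $\varphi^{T_j}(\sigma(x))\in U_j$ and $|\det DF_j(x)|\geq1$. The term
  $-1$ accounts for the points with smaller Jacobian. The fibers of
  $F_j|_{E_j}$ are finite, by the inverse function theorem and the
  compactness of $I$, and $F_j(E_j)$ lies in the bounded set
  $\pi(K)$. By the area formula, for large $j$ one of these fibers has
  at least $c'v_j$ points, with $c'>0$ independent of $j$. Apply
  Proposition \ref{prop:entropy} to these fibers, with $\CG=\{\pi\}$ for
  a map and $\CG=\{\pi\circ\varphi^\tau\mid0\leq\tau\leq1\}$ for a
  flow. For a map, this is the assertion.

  For a flow, we obtain a $\varphi^1$-invariant limit $\mu'$ of discrete
  empirical measures $\mu'_j$, with $\hh_{\mu'}(\varphi^1)\geq h$. Let
  $\Gamma_j$ consist of the $T_j$-chords with the same initial
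  points. Then $\delta_{\Gamma_j}$ differs from
  $\int_0^1\varphi^t_*\mu'_j\,dt$ by $O(1/T_j)$ in norm, and hence
  converges to $\mu=\int_0^1\varphi^t_*\mu'\,dt$. By the concavity of
  $H$, for every finite Borel partition $\xi$,
  \[
    \hh_\mu(\varphi^1,\xi)\geq
    \int_0^1\hh_{\varphi^t_*\mu'}(\varphi^1,\xi)\,dt .
  \]
  Along a sequence of partitions with diameters tending to zero, the
  integrand converges to
  $\hh_{\varphi^t_*\mu'}(\varphi^1)=\hh_{\mu'}(\varphi^1)$. Fatou's
  lemma now gives $\hh_\mu(\varphi)\geq h$.
\end{proof}

Suppose that $L$ is accessible from $L_0$. Taking all $U_j$ equal to
$U$, we get a $U$-approximate chord measure with
$\hvol(\varphi;L_0,U)\leq\hh_\mu(\varphi)$. Next, take $U_j$ to be the
$1/j$-neighborhood of $L$, and choose $T_j\geq j$ with
$T_j^{-1}\log^+v_j\geq\hvol(\varphi;L_0,U_j)-1/j$. This gives one
measure $\mu$ which is a $U$-approximate chord measure for all $U$ and
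satisfies
\begin{equation}
  \label{eq:vol}
  \inf_{U\supset L}\hvol(\varphi;L_0,U)\leq\hh_\mu(\varphi).
\end{equation}
In both cases, if the left-hand side vanishes, accessibility supplies
the measure as at the start of Section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{thm:Reeb}]
  Fernandes' Crofton argument, \cite{Fe}, in the form recorded in
  \cite[Sec.\ 3.2]{CGG:Metric}, shows that
  \begin{equation}
    \label{eq:Fe}
    \hbar(\varphi;L_0,L)\leq\hvol(\varphi;L_0,U)
    \quad\text{for every open }U\supset L .
  \end{equation}
  Combine this with \eqref{eq:vol}.
\end{proof}

\section{An example}

We close by showing why Step 1 must provide a lower bound on the
Jacobian and not just transversality.

\begin{Example}[Chebyshev polynomials]
  Let $0<\rho_1<1/2$ and $\rho_{i+1}=\rho_i^2$. After multiplication by
  a fixed cut-off equal to $1$ on $[-1,1]$, the maps
  $f_i(u)=u^2-2\rho_i^2$ belong to a bounded family independent of
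  $\rho_1$. Since $f_i(2\rho_i\cos t)=2\rho_{i+1}\cos2t$, the
  composition $F=f_m\circ\dots\circ f_1$ satisfies
  \[
    F(2\rho_1\cos t)=2\rho_{m+1}\cos(2^mt).
  \]
  Thus $F$ has $2^m$ simple zeros in $[-2\rho_1,2\rho_1]$, and all the
  successive images of this set have diameter at most $4\rho_1$, which
  can be as small as we wish. Lemma \ref{lem:rank} does not apply,
  because $|F'|$ at these zeros decays doubly exponentially in $m$.
\end{Example}

\end{document}
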